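\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\paragraph#1{{\vskip3mm\noindent\bf #1 }}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\hcY}{\widehat{\cY}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Palm}{Palm}

\title{\textsc{A short proof of independence and invariance\\
for BBS measures with soliton weights}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Box-Ball System (BBS) is a cellular automaton in $\{0,1\}^\Z$ whose
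configurations split into excursions, which in turn split into solitons.
Give weight $\alpha_k$ to each soliton of size $k$ and concatenate
independent excursions sampled with these weights. Ferrari and Gabrielli
determined the admissible weights and proved that the resulting configuration
has independent geometric soliton components, and that its stationary version
is invariant for the BBS. We give a short self-contained proof of these
results under the same hypotheses. Invariance is obtained without linearizing
the dynamics. Repeating the excursions nearest to the origin gives a periodic
configuration which coincides with the original one in a window, and whose
probability depends only on its soliton counts. On periodic configurations
the dynamics is a product of two reflections, and both preserve these counts.
\end{abstract}

\section{Introduction}

In the \emph{Box-Ball System} (BBS) of Takahashi and Satsuma \cite{TS}, each
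box $z\in\Z$ holds $\eta(z)\in\{0,1\}$ balls. In one unit of time a carrier
sweeps the line rightwards. It collects every ball it meets and, while loaded,
drops a ball in every box it finds empty. The outcome is called $T\eta$. For
instance,
\begin{align*}
\eta&\qquad \mathtt{01101100010011000}\\
\text{load}&\qquad \mathtt{01212321010012100}\\
T\eta&\qquad \mathtt{00010011101000110}
\end{align*}
The boxes where the carrier does nothing are the \emph{records}, and the words
between consecutive records are the \emph{excursions}. An algorithm from
\cite{TS} splits each excursion into \emph{solitons}; a $k$-soliton has $k$
occupied and $k$ empty boxes.

Ferrari, Nguyen, Rolla and Wang \cite{FNRW}, abbreviated FNRW, encode the
positions of the $k$-solitons in a sequence of nonnegative integers called the
\emph{$k$-component}. They prove that $T$ translates each component by an
amount depending on the larger ones. They deduce that independent stationary
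components, under a moment condition, produce a $T$-invariant measure.

Ferrari and Gabrielli \cite{FG}, abbreviated FG, consider the law $\nu_\alpha$
under which an excursion with $n_k$ solitons of size $k$ has probability
proportional to $\prod_k\alpha_k^{n_k}$. Their main result has three parts,
Theorems 1, 10 and 12 in the arXiv version of \cite{FG}. First, after an
explicit change of parameters $\alpha\leftrightarrow q$, the law $\nu_\alpha$
is a product of geometric weights; it exists exactly when $\sum_kq_k<\infty$,
and has finite mean length exactly when $\sum_kkq_k<\infty$. Second,
i.i.d.~excursions with this law have components with independent geometric
entries. Third, when the mean length is finite, the associated translation
invariant measure $\mu_\alpha$ is $T$-invariant. The family contains the
Bernoulli and Markov measures with density below $\frac12$. It has been studied
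further by Suda \cite{Suda} and by Olla, Sasada and Suda \cite{OSS}, and
Armend\'ariz, Blanc, Ferrari and Gabrielli \cite{ABFG} have constructed a
continuous analogue.

The proof of FG computes a hierarchy of restricted partition functions. It
also takes three substantial results from FNRW: the reconstruction of a
configuration from its components, the solvability of an infinite linear
system for the mean numbers of slots, and the invariance theorem above, which
rests on the linearization of the dynamics.

In this paper we prove the three parts, as Theorems \ref{equiv}, \ref{indep}
and \ref{inv}, without quoting any result on the BBS. The partition function is
computed by one summation. The inequality ``there are no more slots than
boxes'' replaces the linear system. The reconstruction is replaced by the
remark that certain disjoint events have total probability one.

The main saving is in the proof of invariance, which uses neither slots nor
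components. Take a sample of $\mu_\alpha$ and repeat periodically its $r$
central excursions. The probability of a given outcome is a constant times the
product of the weights of its solitons in one period. Since $T$ permutes the
possible outcomes and preserves this product, their law is $T$-invariant. Near
the origin the sample has not changed, so $\mu_\alpha$ is $T$-invariant too.

The closest earlier argument is due to Croydon and Sasada \cite{CS}. They put
soliton weights on a ring with a fixed number of boxes and prove invariance by
checking two reflection symmetries, following a criterion of Croydon, Kato,
Sasada and Tsujimoto \cite{CKST}. They then identify infinite volume limits in
three examples: Bernoulli, Markov, and Bernoulli conditioned to have bounded
solitons. Our Lemma \ref{ring} is their reflection argument in deterministic
form; the conservation law it yields is in Yoshihara, Yura and Tokihiro
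\cite{YYT}. The step we have not found in the literature is to fix the number
of \emph{records} on the ring and leave its length free. The periodic measure
then agrees exactly with $\mu_\alpha$ in a window, for every admissible
$\alpha$, and there is no limit to compute.

Our combinatorial tool is the erasure of all factors $10$, known as
$10$-elimination \cite{YYT,MIT} or hill flattening \cite{LLP}. Suda \cite{Suda}
showed that it shifts the index of the components, using the seat number
configuration of Mucciconi, Sasada, Sasamoto and Suda \cite{MSSS}. Thus the
content of Lemma \ref{peel} is known, as is the bijection of Corollary
\ref{diag} \cite{FNRW,FG}; we derive both directly from the algorithm of
\cite{TS}. From the proofs of FG we keep identity \eqref{weight}, the lower
bound in \eqref{bounds} and the count of transitions in Lemma \ref{markov}. We
do not recover the more general theorem of FNRW on non-geometric components.

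\smallskip

Section \ref{sec2} describes the effect of erasing peaks on solitons and slots.

Section \ref{sec3} treats the law of a single excursion.

Section \ref{sec4} proves the independence of the components and the
invariance.

\section{Excursions, solitons and peaks}\label{sec2}

In this section we recall the definitions of \cite{FG}, written in terms of
words, and show how to read the slot diagram of an excursion one row at a time.

\paragraph{Excursions}
An \emph{excursion} is a finite word $\vep$ in the letters $0,1$ with equally
many zeros and ones, and with no prefix having more zeros than ones. Its length
is $|\vep|$. The set of excursions, including the empty one, is $\cE$. A
\emph{peak} of a word is an occurrence of the factor $10$. Inserting or erasing
a peak does not affect whether a word is an excursion.

\paragraph{Solitons}
Write $\vep$ in boxes $1,\dots,|\vep|$ and zeros in the other boxes of $\Z$. A
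\emph{run} is a maximal string of equal letters. The Takahashi-Satsuma
algorithm repeats the following step while a finite run exists. Select the
leftmost of the shortest runs, say of size $k$, and remove it together with the
first $k$ letters of the next run. The original boxes of these $2k$ letters
form a \emph{$k$-soliton}; its ones are the \emph{head} and its zeros the
\emph{tail}. Let $n_k=n_k(\vep)$ be the number of $k$-solitons.

\paragraph{Slot diagrams}
The \emph{$k$-slots} are box $0$ and all boxes of the solitons except the first
$k$ of each head and the first $k$ of each tail. Their number is
\begin{equation}\label{sk}
s_k=s_k(\vep)=1+\sum_{\ell>k}2(\ell-k)\,n_\ell .
\end{equation}
Label them $0,\dots,s_k-1$ from left to right and give label $s_k$ to box
$|\vep|+1$. A $k$-soliton lying strictly between labels $j$ and $j+1$ is
\emph{appended} to $k$-slot $j$, and $x_k(j)$ is the number of such solitons.
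The vectors $x_k=x_k[\vep]\in\Z_{\ge0}^{s_k}$, $k\ge1$, are the rows of the
\emph{slot diagram} of $\vep$. We write $|x_k|:=\sum_jx_k(j)$.

\paragraph{Erasing peaks}
Let $w$ be a word that is empty or ends with $0$, and let $Hw$ be the result of
erasing all its peaks simultaneously. Cut the word $0w$ between every two equal
neighbors. This gives alternating blocks $B_0,\dots,B_{s-1}$. Call $a_j$ the
first letter of $B_j$ and set $a_s:=0$. Then $a_0=0$, and the last letter of
$B_j$ equals $a_{j+1}$. Hence, writing $\bar a:=1-a$, there is a unique
$y\in\Z_{\ge0}^s$ such that
\begin{equation}\label{blocks}
B_j=a_j\,(\bar a_ja_j)^{y(j)}\,c_j,\qquad
c_j:=\begin{cases}a_{j+1}&\text{if }a_{j+1}\ne a_j,\\
\text{empty}&\text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}[Erasing peaks]\label{peel}
a) We have $Hw=a_1\cdots a_{s-1}$. The map $\vep\mapsto(H\vep,y)$ is a
bijection from $\cE$ onto the set of pairs $(\vep',y)$ with $\vep'\in\cE$ and
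$y\in\Z_{\ge0}^{|\vep'|+1}$.

b) The solitons of $\vep\in\cE$ partition $\{1,\dots,|\vep|\}$, each of them is
appended to a slot, and
\[
x_1[\vep]=y,\qquad x_{k+1}[\vep]=x_k[H\vep],\quad k\ge1 .
\]
\end{lemma}

For example, for $\vep=1101100010$ the blocks of $0\vep$ are
$01\,|\,101\,|\,10\,|\,0\,|\,010$, so that $H\vep=1100$ and $x_1=(0,1,0,0,1)$.
Two more rounds give $x_2=(0,0,0)$ and $x_3=(1)$.

\begin{proof}
a) The letters that do not start a block are those that differ from their left
neighbor. Discarding them shortens by one each run of ones and the run of zeros
following it. Erasing the peaks does the same, so $Hw=a_1\cdots a_{s-1}$.
Conversely, take any word $a_1\cdots a_{s-1}$ and any $y\in\Z_{\ge0}^s$, and put
$a_0=a_s=0$. Then \eqref{blocks} defines alternating words $B_j$ going from
$a_j$ to $a_{j+1}$, so they are the blocks of exactly one word $0w$ ending with
$0$. Finally, $w\in\cE$ if and only if $Hw\in\cE$.

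b) We use induction on $|\vep|$, the empty excursion being trivial. The runs of
size one are the interior letters of the blocks. The leftmost one is the second
letter of the first block with $y(j)>0$, and the algorithm removes from this
block a pair $\bar a_ja_j$, lowering $y(j)$ by one. So the algorithm begins by
removing all the pairs displayed in \eqref{blocks}, as $1$-solitons.

What is left is $a_0c_0a_1c_1\cdots$. Mark the letters $c_j$. The remaining
configuration is then that of $H\vep$ with one marked letter added at the front
of each run, except the run extending to $-\infty$. This relation persists when
the algorithm acts on the two configurations side by side. Indeed,
corresponding finite runs differ in size by one, so the same run is selected in
both. With marks underlined, this run and the next read
\[
\underline{b}\;b^{\,k}\;\underline{\bar b}\;\bar b^{\,\ell},
\qquad b\in\{0,1\},\quad 1\le k\le\ell\le\infty .
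\]
One configuration loses $b^k\bar b^k$, and the other loses the same letters and
the two marked ones. In both, the remainder $\bar b^{\,\ell-k}$ joins the end of
the preceding run. This restores the relation.

Thus the other solitons of $\vep$ are the solitons of $H\vep$, each enlarged by
a marked letter at the front of its head and another at the front of its tail.
By induction the solitons of $H\vep$ partition $a_1,\dots,a_{s-1}$, so those of
$\vep$ partition its boxes. The $1$-slots of $\vep$ are $a_0,\dots,a_{s-1}$,
which gives $x_1[\vep]=y$. The $(k+1)$-slots of $\vep$ are the $k$-slots of
$H\vep$. A marked letter $c_j$ is not a slot and is removed together with its
neighbor $a_{j+1}$, so an enlarged soliton lies between the same two slots as
before. Hence it is appended to a slot, and $x_{k+1}[\vep]=x_k[H\vep]$.
\end{proof}

In particular $n_k=|x_k|$, $|\vep|=\sum_k2kn_k$ and
$n_k(H\vep)=n_{k+1}(\vep)$. So $\vep$ has $\frac12(|\vep|-|H\vep|)=\sum_kn_k$
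peaks and, iterating,
\begin{equation}\label{peaks}
\sum_{\ell\ge k}n_\ell(\vep)=\text{number of peaks of }H^{k-1}\vep,
\qquad k\ge1 .
\end{equation}
Let $\cE_{\le m}$ be the set of excursions with no soliton larger than $m$.

\begin{corollary}[Slot diagrams]\label{diag}
An excursion is determined by its slot diagram. The diagrams of the elements of
$\cE_{\le m}$ are obtained by choosing $x_m,x_{m-1},\dots,x_1$ in this order,
with $x_k$ arbitrary in $\Z_{\ge0}^{s_k}$ and $s_k$ computed from the previous
choices by \eqref{sk}.
\end{corollary}

\begin{proof}
We have $|H^k\vep|+1=s_k(\vep)$, and $\vep\in\cE_{\le m}$ if and only if
$H^m\vep$ is empty. Apply Lemma \ref{peel} $m$ times.
\end{proof}

\section{Random excursions}\label{sec3}

We now compare the two families of measures of FG. A Geometric$(1-q)$ variable
takes the value $n\ge0$ with probability $q^n(1-q)$. Throughout, $0^0=1$.

\subsection{Two families of measures}

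\paragraph{Soliton weights}
For $\alpha=(\alpha_k)_{k\ge1}$ with entries in $[0,1)$, put
$Z_\alpha:=\sum_{\vep\in\cE}\prod_k\alpha_k^{n_k(\vep)}$. Let $\cA$ be the set
of $\alpha$ with $Z_\alpha<\infty$, and for $\alpha\in\cA$ define
\[
\nu_\alpha(\vep):=\frac1{Z_\alpha}\prod_{k\ge1}\alpha_k^{n_k(\vep)},\qquad
\kappa(\alpha):=\sum_{\vep\in\cE}(|\vep|+1)\,\nu_\alpha(\vep).
\]
Let $\cA^+$ be the set of $\alpha\in\cA$ with $\kappa(\alpha)<\infty$.

\paragraph{Geometric weights}
Let $\cQ$ be the set of $q=(q_k)_{k\ge1}$ with entries in $[0,1)$ and
$\sum_kq_k<\infty$, and let $\cQ^+$ be the subset where $\sum_kkq_k<\infty$. For
$q\in\cQ$ define
\[
\varphi_q(\vep):=\prod_{k\ge1}q_k^{|x_k[\vep]|}(1-q_k)^{s_k(\vep)} .
\]

\subsection{Equivalence of the two families}

The parameters are related by
\begin{equation}\label{aq}
\alpha_k=q_k\prod_{\ell<k}(1-q_\ell)^{2(k-\ell)},\qquad k\ge1 .
\end{equation}
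This defines $\alpha(q)$. Given $\alpha$, it also defines $q_1,q_2,\dots$
successively, as long as the values already found are less than one. We call
the solution $q(\alpha)$.

\begin{theorem}[FG. Equivalence of measures]\label{equiv}
Relation \eqref{aq} is a bijection between $\cA$ and $\cQ$, and between $\cA^+$
and $\cQ^+$. For corresponding $\alpha\in\cA$ and $q\in\cQ$ we have
$\nu_\alpha=\varphi_q$ and $Z_\alpha=\prod_k(1-q_k)^{-1}$.
\end{theorem}

\begin{proof}
Fix $\alpha$ and suppose that $q_1,\dots,q_{m-1}<1$, so that $q_m\ge0$ is
defined. For $\vep\in\cE_{\le m}$, substitute \eqref{aq} and collect the powers
of $1-q_k$ using \eqref{sk}:
\begin{equation}\label{weight}
\prod_{k}\alpha_k^{n_k}=\prod_{k\le m}q_k^{|x_k|}(1-q_k)^{s_k-1}.
\end{equation}
By Corollary \ref{diag} we may sum over $x_1$, then over $x_2$, and so on. For
$k<m$ the $k$-th factor sums to $(1-q_k)^{-1}$, whatever the value of $s_k$.
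Since $s_m=1$, we obtain
\begin{equation}\label{Zm}
\sum_{\vep\in\cE_{\le m}}\prod_k\alpha_k^{n_k(\vep)}
=\prod_{k\le m}\Bigl(\sum_{n\ge0}q_k^n\Bigr).
\end{equation}
If $\alpha\in\cA$ this forces $q_m<1$, so by induction all $q_k$ are defined and
lie in $[0,1)$. Whenever they all lie in $[0,1)$, letting $m\to\infty$ gives
$Z_\alpha=\prod_k(1-q_k)^{-1}$, which is finite if and only if $q\in\cQ$. This
proves the first bijection. Dividing \eqref{weight} by $Z_\alpha$ gives
$\nu_\alpha=\varphi_q$.

For the second bijection let $E_m$ denote expectation under
$\nu_\alpha(\,\cdot\mid\cE_{\le m})$. By \eqref{weight} and \eqref{Zm}, this law
draws $x_m,\dots,x_1$ in turn, with $x_k$ made of $s_k$ independent geometric
variables of mean $g_k:=q_k/(1-q_k)$. Put $L_k:=1+\sum_{\ell>k}2\ell n_\ell$.
Then $L_m=1$, $L_0=|\vep|+1$ and, for $1\le k\le m$,
\[
E_mL_{k-1}=E_mL_k+2kg_k\,E_ms_k,\qquad 1\le s_k\le L_k .
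\]
Iterate from $k=m$ down to $k=1$ and let $m\to\infty$. Since
$E_mL_0\to\kappa(\alpha)$ by monotone convergence,
\begin{equation}\label{bounds}
1+\sum_{k\ge1}2kg_k\;\le\;\kappa(\alpha)\;\le\;\prod_{k\ge1}(1+2kg_k).
\end{equation}
As $q_k\to0$, each bound is finite if and only if $q\in\cQ^+$.
\end{proof}

\subsection{Excursions of Markov chains}

Let $Q$ be a transition matrix on $\{0,1\}$ with $Q(0,1)<Q(1,0)$, so that its
stationary density of ones is less than $\frac12$. Put
\begin{equation}\label{aQ}
\alpha_k:=Q(0,1)Q(1,0)\,\bigl(Q(0,0)Q(1,1)\bigr)^{k-1}.
\end{equation}
Independent Bernoulli$(\lambda)$ letters, $\lambda\in[0,\frac12)$, are the case
$Q(0,1)=Q(1,1)=\lambda$, where $\alpha_k=(\lambda(1-\lambda))^k$.

\begin{lemma}[Markov chains]\label{markov}
The weights \eqref{aQ} belong to $\cA^+$, and the chain started at $0$ reads
$0\,\vep^{(0)}\,0\,\vep^{(1)}\,0\cdots$, where the $\vep^{(i)}$ are
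i.i.d.~excursions with law $\nu_\alpha$.
\end{lemma}

\begin{proof}
By the ergodic theorem the excess of zeros over ones tends to infinity. Cutting
where it first reaches each positive value gives the decomposition, and the
pieces are i.i.d.~by the strong Markov property. If $\vep$ has $n=\sum_kkn_k$
ones and $p=\sum_kn_k$ peaks, then $0\vep0$ contains the transitions
$01,10,11,00$ respectively $p$, $p$, $n-p$ and $n-p+1$ times. So $\vep$ has
probability $Q(0,0)\prod_k\alpha_k^{n_k}$, which shows that $\alpha\in\cA$ and
that the law is $\nu_\alpha$. If the mean length were infinite, the separating
zeros would have density $0$ by the law of large numbers. The density of ones
would then be $\frac12$, a contradiction.
\end{proof}

\section{Configurations on the line}\label{sec4}

In this section we concatenate independent excursions. We first find the law of
the components and then prove invariance. The two proofs are independent of
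each other.

\subsection{Records and components}

The \emph{walk} $\xi$ of $\eta\in\{0,1\}^\Z$ is given by $\xi(0)=0$ and
$\xi(z)-\xi(z-1)=2\eta(z)-1$. A box $z$ is a \emph{record} if $\xi(z)<\xi(z')$
for all $z'<z$. Let $\cY$ be the set of configurations with infinitely many
records on each half-line. It contains the set $\cX_\lambda$ of configurations
with ball density $\lambda$ on each half-line, for every $\lambda<\frac12$.

Records are empty boxes, and the word between two consecutive records is an
excursion. Conversely, in any concatenation of excursions
\[
\cdots0\,\vep^{(-1)}\,0\,\vep^{(0)}\,0\,\vep^{(1)}\,0\cdots
\]
the records are exactly the separating zeros. We label the excursions so that
$\vep^{(0)}$ follows the last record in $(-\infty,0]$, whose position we call
$-u$. Then $\eta\in\cY$ is coded bijectively by
$(\vep^{(i)})_{i\in\Z}\in\cE^\Z$ and $u\in\{0,\dots,|\vep^{(0)}|\}$. Let $\hcY$
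be the subset where $u=0$.

The solitons and slots of $\eta\in\hcY$ are those of its excursions. Number the
$k$-slots by $\Z$, with slot $0$ at the origin, and let $D_k\eta(j)$ be the
number of $k$-solitons appended to $k$-slot $j$. In other words, the
\emph{$k$-component} $D_k\eta$ is the juxtaposition of the vectors
$x_k[\vep^{(i)}]$, $i\in\Z$, with $x_k[\vep^{(0)}]$ starting at position $0$.
Write $D\eta:=(D_k\eta)_{k\ge1}$.

\subsection{Independence of the components}

For $\alpha\in\cA$ let $\hmu_\alpha$ be the law on $\hcY$ under which the
excursions are i.i.d.~with law $\nu_\alpha$. It is \emph{record-translation
invariant}, that is, invariant under shifts of the sequence of excursions.

\begin{theorem}[FG. Independent geometric components]\label{indep}
Let $\alpha\in\cA$ and $q\in\cQ$ be related by \eqref{aq}. Let
$\zeta=(\zeta_k(j))_{k\ge1,j\in\Z}$ have independent entries, with $\zeta_k(j)$
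Geometric$(1-q_k)$.

a) If $\eta$ has law $\hmu_\alpha$, then $D\eta$ has the law of $\zeta$.

b) Almost surely $\sum_k\zeta_k(j)<\infty$ for all $j$, and there is a unique
$\eta\in\hcY$ with $D\eta=\zeta$. This configuration has law $\hmu_\alpha$.
\end{theorem}

\begin{proof}
For $e=(e^{(-m)},\dots,e^{(m)})\in\cE^{2m+1}$, juxtapose the slot diagrams of the
$e^{(i)}$ as in the definition of $D$. This fills $\sum_is_k(e^{(i)})$ positions
of row $k$, for every $k\ge1$. Let $C(e)$ be the event that $\zeta$ takes the
prescribed values at all these positions. By independence and Theorem
\ref{equiv},
\begin{equation}\label{cyl}
\PP(C(e))=\prod_{|i|\le m}\varphi_q(e^{(i)})
=\prod_{|i|\le m}\nu_\alpha(e^{(i)}).
\end{equation}
For fixed $m$ these events are disjoint. Indeed, if $e\ne e'$, by Corollary
\ref{diag} there is a highest row $k$ in which their diagrams differ. By
\eqref{sk}, $s_k(e^{(i)})=s_k(e'^{(i)})$ for all $i$, so $e$ and $e'$ prescribe
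different values at a common position of that row.

The probabilities \eqref{cyl} add up to one. Hence almost surely exactly one
$C(e)$ occurs for each $m$. By uniqueness these tuples extend one another, and
by \eqref{cyl} they form an i.i.d.~sequence with law $\nu_\alpha$. Now a
configuration $\eta\in\hcY$ satisfies $D\eta=\zeta$ if and only if
$C(\vep^{(-m)},\dots,\vep^{(m)})$ occurs for every $m$. So there is exactly one
such $\eta$, and its law is $\hmu_\alpha$. The sums $\sum_k\zeta_k(j)$ are finite
by Borel-Cantelli. This proves b), and a) follows by applying $D$.
\end{proof}

\subsection{Invariance for the BBS}

The dynamics is defined on $\cY$ by $T\eta(z):=0$ if $z$ is a record of $\eta$,
and $T\eta(z):=1-\eta(z)$ otherwise. We also use the reflection
$V\eta(z):=\eta(-z)$.

\paragraph{Palm measures}
For a translation invariant probability $\mu$ on $\cY$, let $\Palm(\mu)$ be
$\mu$ conditioned on $\hcY$. The standard inversion theorem
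\cite[Chapter 8]{Th} says that $\Palm$ is a bijection onto the
record-translation invariant probabilities $\hmu$ on $\hcY$ under which
$|\vep^{(0)}|+1$ has a finite mean $\kappa$. In the coding above,
$\Palm^{-1}(\hmu)$ is $1/\kappa$ times the product of $\hmu$ and counting measure
for $u$, restricted to $0\le u\le|\vep^{(0)}|$.

Thus, for $\alpha\in\cA^+$, the translation invariant measure
$\mu_\alpha:=\Palm^{-1}(\hmu_\alpha)$ is given by
\begin{equation}\label{mu}
\mu_\alpha\bigl(u=v,\ \vep^{(i)}=e^{(i)}\text{ for }|i|\le m\bigr)
=\frac1{\kappa(\alpha)}\prod_{|i|\le m}\nu_\alpha(e^{(i)}),
\qquad 0\le v\le|e^{(0)}| .
\end{equation}

\begin{theorem}[FG. Invariance]\label{inv}
Let $\alpha\in\cA^+$ or, equivalently, $\alpha=\alpha(q)$ with $q\in\cQ^+$. Then
$\hmu_\alpha$ and $\mu_\alpha$ concentrate on $\cX_\lambda$, where
$\lambda=\frac12\bigl(1-1/\kappa(\alpha)\bigr)$, and $\mu_\alpha$ is
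$T$-invariant.
\end{theorem}

\begin{corollary}[Product and Markov measures]\label{cor}
Let $\pi_Q$ be the law of the two-sided stationary Markov chain on $\{0,1\}$
with $Q(0,1)<Q(1,0)$, for instance a Bernoulli product measure with density less
than $\frac12$. Let $\alpha$ be given by \eqref{aQ}. Then $\pi_Q=\mu_\alpha$, so
$\pi_Q$ is $T$-invariant. Under $\Palm(\pi_Q)$ the variables $D_k\eta(j)$ are
independent Geometric$(1-q_k(\alpha))$.
\end{corollary}

The proof of the theorem needs one deterministic fact. For $r\ge1$ let
$\Omega_r$ be the countable set of $\eta\in\cY$ with $\vep^{(i+r)}=\vep^{(i)}$
for all $i$. For $\eta\in\Omega_r$ let $N_k(\eta)$ be the number of $k$-solitons
in $r$ consecutive excursions.

\begin{lemma}[Two reflections]\label{ring}
The maps $VT$ and $V$ are involutions of $\Omega_r$ preserving every $N_k$.
Hence their composition $T$ is a permutation of $\Omega_r$ preserving every
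$N_k$.
\end{lemma}

\begin{proof}
Let $\vep^*$ be the word $\vep$ read backwards with $0$ and $1$ exchanged. It is
the excursion whose walk is the mirror image of that of $\vep$. The
configuration $VT\eta$ has zeros at the reflections of the records of $\eta$,
and between them the excursions $(\vep^{(i)})^*$ in reverse order. These zeros
are therefore its records, and $VT$ is an involution of $\Omega_r$. The map $*$
sends peaks to peaks, so it commutes with $H$, and by \eqref{peaks} it preserves
every $n_k$.

To treat $V$ we describe $\Omega_r$ and $N_k$ with no reference to orientation.
An element of $\Omega_r$ is the periodic repetition of a word with $r$ more
zeros than ones. The converse is the cycle lemma \cite{DM}. Indeed, if such a
word has length $L$, the walk of its repetition satisfies $\xi(z+L)=\xi(z)-r$.
So each level has a first visit, and the first visit to level $h-r$ comes $L$
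boxes after the first visit to level $h$. These first visits are the records,
so the configuration is in $\Omega_r$. It follows that $V\Omega_r=\Omega_r$.

Write the word on a circle. A record never follows a ball, so each peak lies
inside an excursion, and erasing the peaks of the circle applies $H$ to each
excursion. By \eqref{peaks}, $\sum_{\ell\ge k}N_\ell$ is the number of peaks on
the circle after $k-1$ rounds of erasure. On the circle, the number of peaks is
the number of runs of ones, and a round shortens every run by one as long as
some ball remains. Neither description depends on the orientation, so $V$
preserves every $N_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
Under both measures the excursions other than $\vep^{(0)}$ are i.i.d.~with law
$\nu_\alpha$. By the law of large numbers, the record preceding $\vep^{(i)}$ is
at position $\kappa(\alpha)i+o(|i|)$ as $i\to\pm\infty$. Balls fill half of each
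excursion, so their density is $\lambda$.

Let $\eta$ have law $\mu_\alpha$, fix $m\ge0$ and put $r:=2m+1$. Let $\eta_m$ be
the unique element of $\Omega_r$ with the same $u$ and the same excursions
$\vep^{(-m)},\dots,\vep^{(m)}$ as $\eta$. By \eqref{mu},
\[
\PP(\eta_m=\sigma)=\frac1{\kappa(\alpha)\,Z_\alpha^{\,r}}
\prod_{k\ge1}\alpha_k^{N_k(\sigma)}\qquad\text{for every }\sigma\in\Omega_r .
\]
By Lemma \ref{ring}, $T\eta_m$ has the same law as $\eta_m$.

The $r$ shared excursions and the records bounding them cover $[-m,m]$. In this
window $\eta$ and $\eta_m$ have the same letters and the same records, so
$T\eta$ and $T\eta_m$ also agree there. Restricted to $[-m,m]$, therefore,
\[
T\eta\;=\;T\eta_m\;\overset{\text{law}}{=}\;\eta_m\;=\;\eta .
\]
Since $m$ is arbitrary, $T\eta$ has law $\mu_\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the ergodic theorem $\pi_Q$ concentrates on $\cY$. The event that $0$ is a
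record depends only on $(\eta(z))_{z\le0}$ and implies $\eta(0)=0$. By the Markov
property and Lemma \ref{markov}, under $\Palm(\pi_Q)$ the excursions with labels
$i\ge0$ are i.i.d.~with law $\nu_\alpha$. Record-translation invariance extends
this to all $i\in\Z$. So $\Palm(\pi_Q)=\hmu_\alpha$ and $\pi_Q=\mu_\alpha$, and
Theorems \ref{indep} and \ref{inv} apply.
\end{proof}

\end{document}
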